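\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\pro}{\mathbb P}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Ran}{{\rm Ran}\,}

\begin{document}
\begin{center}
{\LARGE\bf Lifshitz Tails at the Landau Levels\\ beyond the Leading Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract}: We study the integrated density of states (IDS) of the 2D Landau Hamiltonian with a non-negative alloy-type potential, at a small distance $E$ above an arbitrary Landau level. For compactly supported single-site potentials we determine the IDS up to a power of $E$. Its logarithm contains terms of order $|\ln E|^2$, $|\ln E|^{3/2}$ and $|\ln E|\ln|\ln E|$. The second is proportional to the perimeter of the convex hull of the support. The third detects the index of the level and the corners of the support. For single-site potentials comparable to $e^{-\mu|x|^\beta}$, $\beta>0$, we obtain expansions with optimal remainder. For power-like decay we find the asymptotics of the IDS itself, prefactor included.}

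\medskip
{\bf Mathematics Subject Classification}: 82B44, 47B80, 81Q10

{\bf Key words}: Lifshitz tails, Landau Hamiltonian, alloy-type potential, coherent states

\section{Introduction}

For $b>0$ and $A=\frac b2(-x_2,x_1)$, the operator $H_0=(-i\nabla-A)^2-b$ in $L^2(\R^2)$ has as its spectrum the Landau levels $2bq$, $q=0,1,\dots$. We consider $H=H_0+V$, where
$$V(x)=\sum_{\gamma\in\Z^2}\omega_\gamma u(x-\gamma).$$
Writing $\jb x=(1+|x|^2)^{1/2}$, we assume throughout:
\begin{itemize}
\item ${\bf H}_1$: $0\le u(x)\le C\jb x^{-\varkappa}$ with $\varkappa>2$, and $u$ has a positive lower bound on some disc.
\item ${\bf H}_2$: The $\omega_\gamma$ are i.i.d., bounded and non-negative, and $\pro(\omega_0\le E)\sim C_0E^\kappa$ as $E\downarrow0$, with $C_0,\kappa>0$.
\end{itemize}
Let $\Lambda_1=[-\frac12,\frac12)^2$, and let $\tau(T)=\Ex\,{\rm Tr}(\one_{\Lambda_1}T\one_{\Lambda_1})$ be the trace per unit area. The IDS of $H$ is ${\cal N}_b(E)=\tau(\one_{(-\infty,E)}(H))$. We fix $q$ and study the Lifshitz tail
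$$\nu(E)={\cal N}_b(2bq+E)-{\cal N}_b(2bq),\qquad E\downarrow0.$$
The asymptotics of $\ln|\ln\nu|$ were found by Klopp and Raikov \cite{kr} and by Klopp \cite{k}. For Poisson potentials, the first term of the logarithm of the IDS at the bottom of the spectrum was found in \cite{bhkl,e1,hlw,e2}. The purpose of this article is to find the terms of $\ln\nu$ that follow the first one.

\section{Main results}

To keep $2bq$ at an edge of the spectrum we add the hypothesis
\begin{itemize}
\item ${\bf H}_3$: Either $q=0$, or $M:={\rm ess\,sup}_\omega\|V\|_\infty<2b$.
\end{itemize}
We write $L=|\ln E|$. The disc of centre $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. Positive constants independent of $E$ and $\omega$ are denoted by $c,C$, and $f\asymp g$ means $cg\le f\le Cg$.

For $\mu,\beta>0$ set $\beta_0=\min\{\beta,2\}$ and
$$\Theta(x)=\min_{z\in\R^2}\Big(\mu|x-z|^\beta+\frac b2|z|^2\Big),\qquad
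p=\begin{cases}2q(\beta-1)_+,&\beta\le2,\\ 2q-\frac{\beta-2}{\beta-1},&\beta>2.\end{cases}$$
If $K={\rm supp}\,u$ is compact, let $K^*$ be its convex hull and ${\cal P}$ the perimeter of $K^*$, and put
$$h(\xi)=\max_{k\in K}\xi\cdot k,\qquad h_u(\xi)=\ln\int u(k)e^{\xi\cdot k}\,dk .$$

\begin{theorem}\label{main1}
Assume ${\bf H}_1$ -- ${\bf H}_3$.

i) If $u(x)\asymp e^{-\mu|x|^\beta}$ on $\R^2$ with $\mu,\beta>0$, then
\begin{equation}\label{res1}
\ln\nu(E)=-\kappa\int_{\R^2}\Big(L+\frac{2+p}{\beta_0}\ln L-\Theta(x)\Big)_+dx+O(L^{2/\beta_0}).
\end{equation}

ii) Let $K$ be compact. Suppose that there are $c,n_0>0$ such that, for all $k\in K$ and $\sigma\in(0,1]$, the disc $B(k,\sigma)$ contains a disc of radius $c\sigma^{n_0}$ on which $u\ge c\sigma^{n_0}$. Then
\begin{equation}\label{res2}
\ln\nu(E)=-\kappa\Big(\frac\pi bL^2+\frac23\sqrt{\frac2b}\,{\cal P}L^{3/2}+{\cal T}(L)\Big)+O(L),
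\end{equation}
where
$${\cal T}(L)=\frac{2\pi(q+1)}bL\ln L-\int_{b|x|^2<2L}(h-h_u)(bx)\,dx .$$
\end{theorem}

The proof occupies Sections 3 -- 5. Section 3 reduces the problem to one Landau level. Sections 4 and 5 contain the upper and the lower bounds.

\medskip
{\em Remarks}: i) The hypothesis of part ii) gives
\begin{equation}\label{hh}
-C\le h(\xi)-h_u(\xi)\le C\ln(2+|\xi|),
\end{equation}
so that ${\cal T}(L)=O(L\ln L)$. Suppose that $K$ is convex and $u\asymp{\rm dist}(\cdot,\partial K)^\alpha$ in its interior, $\alpha\ge0$. Then, up to $O(L)$,
\begin{equation}\label{third}
{\cal T}(L)=\frac\pi bL\ln L\times
\begin{cases}2q+\frac12-\alpha,&\partial K\text{ is }C^2\text{ with positive curvature},\\ 2q-\alpha,&K\text{ is a polygon}.\end{cases}
\end{equation}
For every lower semicontinuous $u$ with compact support, the first two terms of \eqref{res2} hold with remainder $o(L^{3/2})$. Both statements are proved in Section 5. For $\beta=2$, formula \eqref{res1} reads
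$$\ln\nu(E)=-\frac{\pi\kappa}2\Big(\frac1\mu+\frac2b\Big)\big(L^2+2(q+1)L\ln L\big)+O(L).$$

ii) The remainders are optimal when $u$ is specified only up to the relation $\asymp$. Indeed, the results of Sections 3 -- 5 show that multiplying $u$ by a small constant changes $\ln\nu$ by a quantity of the order of the remainder.

iii) By \cite[Theorem 2.1]{kr}, $\ln|\ln\nu|/\ln L\to1+2/\beta$ for $\beta\le2$. The limit $2$ for faster decay was conjectured there and proved in \cite{k}. Those results allow wider classes of $u$, for which a leading coefficient need not exist. The first terms in \eqref{res1} and \eqref{res2} are the alloy-type counterparts of the results of \cite{e1,hlw,e2}. The new information is in the subsequent terms and the remainders.

\medskip
The second theorem concerns power-like decay, for which \cite{kr} gives $\ln|\ln\nu|\sim2L/(\varkappa-2)$. Put
$$\Phi(s)=-\ln\Ex\exp(-e^s\omega_0),\qquad{\cal A}=\int_{\R^2}\Phi(-\varkappa\ln|x|)\,dx,\qquad\vartheta=\frac{\pi\kappa\varkappa^2(q+1)}b .$$

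\begin{theorem}\label{main2}
Assume ${\bf H}_1$ -- ${\bf H}_3$. Let $u$ be positive and Lipschitz, with $u(x)=\mu|x|^{-\varkappa}$ for $|x|\ge r_0$. Then
$$\nu(E)=(C_*+o(1))\,\frac{\ln R}{R^{1+\vartheta}}\,e^{-(1-2/\varkappa){\cal A}R^2},\qquad R=\Big(\frac{2\mu{\cal A}}{\varkappa E}\Big)^{1/(\varkappa-2)},$$
with the constant $C_*\in(0,\infty)$ given in \eqref{cstar}.
\end{theorem}

This theorem is proved in Section 6.

\medskip
{\em Remarks}: i) The field and the index $q$ enter only through the prefactor. Field-dependent corrections were anticipated, for the Poisson model, in \cite[Remark 2.4 iv)]{bhkl}. For $b=0$ and slowly decaying Poisson potentials, the second term of the logarithm was found by Fukushima \cite{f}.

ii) We do not obtain an asymptotic equivalent of $\nu$ in the setting of Theorem \ref{main1}. In particular, the coefficient of $L$ in \eqref{res2} is left open.

iii) Several ingredients are borrowed. Theorem \ref{red} is an infinite-volume version of \cite[Lemma 3.3]{kr}. Coherent states give the lower bounds in \cite{bhkl,kr}. The isoperimetric argument for $1<\beta\le2$ is related to those of Erd\H os \cite{e1,e2} and of Nicola and Tilli \cite{nt}. The picture of a parabolic well in Section 6 also underlies \cite{f}, and the local limit theorem there follows Stone \cite{st}.

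\section{Reduction to one Landau level}

The functional $\tau$ is a trace on the random operators that are covariant under magnetic translations by $\Z^2$; in particular $\tau(T^*T)=\tau(TT^*)$ (see \cite[Section 3]{bgks}). Let $T$ be covariant, self-adjoint and bounded below. Then $\tau(\one_{(-\infty,E)}(T))$ is the maximum of $\tau(\Pi)$ over the covariant projections $\Pi$ on whose range the form of $T-E$ is negative definite. Indeed, $\one_{(-\infty,E)}(T)$ is injective on such a range, and one applies the polar decomposition. Thus the minimax principle and the Weyl inequalities hold for $\tau$.

Each Landau projection has trace $b/2\pi$. Let $P$ be the $q$-th one, and $Q=1-P$. Let $\Pi_E$ be the spectral projection of $PVP|_{\Ran P}$ for $[0,E)$, and set $\rho_q(E)=\tau(\Pi_E)$.

\begin{theorem}\label{red}
Under ${\bf H}_1$ -- ${\bf H}_3$ we have ${\cal N}_b(2bq)=qb/2\pi$, and $\rho_q(E/C)\le\nu(E)\le\rho_q(CE)$ for $0<E<b$.
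\end{theorem}
\begin{proof}
The first claim follows from $H_0\le H\le H_0+M$. For $W\ge0$ and $\delta>0$,
\begin{equation}\label{cs}
\pm(PWQ+QWP)\le\delta PWP+\delta^{-1}QWQ .
\end{equation}
Hence $H\ge P(2bq+(1-\delta)V)P+Q(H_0-b)Q$ for $\delta<1$ close to $1$. Also $H\le P(2bq+(1+\delta)V)P+Q(H_0+(1+\delta^{-1})M)Q$, where we take $\delta$ large. In both cases the second block contributes exactly $qb/2\pi$ below $2bq+E$.
\end{proof}

Let $\psi_x$ be the normalized coherent state of $\Ran P$ centred at $x$. We have $P=\frac b{2\pi}\int|\psi_x\rangle\langle\psi_x|\,dx$ and
$$|\psi_x(y)|^2=g(y-x),\qquad g(y)=\frac b{2\pi q!}\Big(\frac{b|y|^2}2\Big)^qe^{-b|y|^2/2}.$$
Put $U=u*g$ and $X(x)=\langle V\psi_x,\psi_x\rangle=\sum_\gamma\omega_\gamma U(x-\gamma)$.

\begin{lemma}\label{loc}
a) $\rho_q(2E)\ge\frac b{4\pi}\int_{\Lambda_1}\pro(X(x)\le E)\,dx$.

b) For each $N\ge20$ there is $C_N$ such that $\rho_q(E)\le C\pro({\cal E})$ for all large $R$. Here ${\cal E}$ is the event that some $\psi\in\Ran P$ satisfies
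$$\int_{B_{2NR}}(1+V/E)|\psi|^2<C_N\int_{B_{R/9}}|\psi|^2 .$$
\end{lemma}
\begin{proof}
a) By covariance, $\rho_q(2E)=\frac b{2\pi}\int_{\Lambda_1}\Ex\|\Pi_{2E}\psi_x\|^2dx$. If $X(x)\le E$, then $\|\Pi_{2E}\psi_x\|^2\ge\frac12$.

b) Let ${\cal Y}$ be the set of $y\in\Z^2$ for which the translate of ${\cal E}$ by $y$ occurs, and let $w=\sum_{y\in{\cal Y}}\one_{B(y,R/9)}$. For a unit vector $\psi\in\Ran\Pi_E$, the sum of $\int_{B(y,R/9)}|\psi|^2$ over all $y$ is at least $cR^2$. The sum over $y\notin{\cal Y}$ is at most $CN^2R^2/C_N$. For large $C_N$ this gives $\Pi_Ew\Pi_E\ge\frac c2R^2\Pi_E$. Finally,
$$\tau(\Pi_Ew\Pi_E)\le\tau(w^{1/2}Pw^{1/2})=\tfrac b2(R/9)^2\,\pro({\cal E}).\qedhere$$
\end{proof}

We identify $\R^2$ with $\mathbb C$. Every $\psi\in\Ran P$ has the form
$$\psi(z)=e^{-b|z|^2/4}(\partial-b\bar z/2)^qf(z)$$
with $f$ entire. We associate with it the function $\phi=|f|^2e^{-b|z|^2/2}$. Magnetic translations commute with the creation operator, so they translate $|\psi|$ and $\phi$ simultaneously.

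\begin{lemma}\label{point}
For $y,\zeta\in\R^2$ and $0<\varrho\le1$,
\begin{gather*}
\jb\zeta^{2q}\phi(y)\le C\varrho^{-C}\int_{B(y,\varrho)}e^{\zeta\cdot(z-y)}|\psi(z)|^2dz,\\
|\psi(y)|^2+|\nabla\phi(y)|\le C\int_{B(y,1)}\phi .
\end{gather*}
\end{lemma}
\begin{proof}
We may take $y=0$. The second bound is Cauchy's estimate. For the first, put $F_0=e^{\bar\zeta z/2}f$, $F_k=(\partial-\bar\zeta/2)^kF_0$ and
$$\Psi=e^{\bar\zeta z/2}(\partial-b\bar z/2)^qf=\sum_{k=0}^q\binom qk(-b\bar z/2)^{q-k}F_k .$$
Since $\bar\partial^{q+1}\Psi=0$, interior elliptic estimates bound each derivative of $\Psi$ at $0$ by $C\varrho^{-C}\|\Psi\|_{L^2(B_\varrho)}$. The number $\partial^jF_k(0)$ is a fixed multiple of $\partial^j\bar\partial^{q-k}\Psi(0)$. It remains to note that $f(0)=F_0(0)$ and $(\bar\zeta/2)^qF_0=\sum_k(-1)^k\binom qk\partial^{q-k}F_k$.
\end{proof}

\section{Proof of Theorem \ref{main1}: upper bounds of the IDS}

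In the compact case put $\beta_0=2$. Let $t=L^{2/\beta_0}/E$. We use a radius $R\asymp L^{1/\beta_0}$, equal to $L^{1/\beta}$ if $\beta\le2$ and specified later in the other cases, and we write $\lambda=\ln R$. Define
$$\ell(x)=\begin{cases}\ln t-\Theta(x)+p\ln\jb x&\text{in case i)},\\
\ln t-\frac b2|x|^2+2q\ln\jb x+h_u(-bx)&\text{in case ii)},\end{cases}
\qquad I=\int\ell_+ .$$
Replacing $E$ by $CE$ changes $I$ by $O(R^2)$.

\begin{theorem}\label{upper}
For small $E$ we have $\ln\rho_q(E)\le-\kappa I+CR^2$.
\end{theorem}

For $\beta>1$, let $z(x)$ be the minimizer in the definition of $\Theta$, and $k(x)=z(x)-x$. Then $|x|=|z|+|k|$ and $b|z|=\mu\beta|k|^{\beta-1}$. Put $\varrho_x=\min\{1,|k|^{1-\beta/2}\}$.

\begin{lemma}\label{lU}
$\ln(tU(-x))=\ell(x)+O(1)$, uniformly in $x$.
\end{lemma}
\begin{proof}
It suffices to consider large $x$. In case ii), use $g(x+k)\asymp|x|^{2q}e^{-b|x|^2/2-bx\cdot k}$ for $k\in K$. If $\beta\le1$, then $U\asymp u\asymp e^{-\Theta}$. If $\beta>1$, the function
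$$y\mapsto\mu|x-y|^\beta+\tfrac b2|y|^2-\Theta(x)$$
is at least $c|y-z|^2/\varrho_x^2$ everywhere, and is bounded on $B(z,\varrho_x)$. The first claim follows from the convexity of $|\cdot|^\beta$ if $\beta\le2$, and of $s^{\beta/2}$ if $\beta>2$. Hence $U(-x)\asymp|z|^{2q}\varrho_x^2e^{-\Theta}\asymp|x|^pe^{-\Theta}$.
\end{proof}

To compare sums with integrals we use the spline $S=\one_{\Lambda_1}*\one_{\Lambda_1}*\one_{\Lambda_1}$, supported in $B_3$. By Poisson summation, the weights $S(\gamma-x)$ have total mass $1$, barycentre $x$ and covariance $\frac14{\rm Id}$. Therefore
\begin{equation}\label{spl}
\sum_\gamma S(\gamma-x)F(\gamma)=F(x)+\tfrac18\Delta F(x)+O\Big(\sup_{B(x,3)}|\nabla^3F|\Big).
\end{equation}
Call $F$ semiconvex if $F+C|x|^2$ is convex. Then $F_+$ is semiconvex too, and by Jensen's inequality
\begin{equation}\label{semi}
\sum_\gamma S(\gamma-x)F(\gamma)\ge F(x)-C,\qquad F(x)\le\int_{x+\Lambda_1}F+C .
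\end{equation}
The function $\ell$ is semiconvex.

On the event ${\cal E}$ of Lemma \ref{loc}, normalize $\psi$ by $\int_{B_{R/8}}\phi=1$, and put $a_\gamma=\int_{B_{2NR}}u(y-\gamma)|\psi(y)|^2dy$. Lemma \ref{point} gives
\begin{equation}\label{norm}
\phi+|\nabla\phi|\le C\ \text{ on }B_{NR},\qquad a_\gamma\le C,\qquad\sum_\gamma\omega_\gamma ta_\gamma\le CR^2 .
\end{equation}
Let $s=(s_\gamma)$ be a non-negative vector indexed by $O(R^2)$ sites. Call it {\em admissible} for $\omega$ if $\sum_{s_\gamma>0}\omega_\gamma e^{s_\gamma}\le CR^2$. Since $\Ex\exp(-e^s\omega_0)\le Ce^{-\kappa s}$,
\begin{equation}\label{cher}
\pro(s\text{ is admissible})\le\exp\Big(CR^2-\kappa\sum s_\gamma\Big).
\end{equation}
Our aim is to assign to $\omega\in{\cal E}$ an admissible vector with $\sum s_\gamma\ge I-CR^2$, taken from a deterministic list of $e^{CR^2}$ vectors.

\medskip
{\em The case $\beta\le1$.} On ${\cal E}$ we have $V\le CE$ at some point of $B_R$. At the nearest lattice point $y$ it follows that $X(y)\le CE$. Take $s_\gamma=\ell_+(\gamma-y)$. There are $O(R^2)$ such vectors, and $\sum s_\gamma\ge I-CR^2$ by \eqref{semi}.

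\medskip
{\em The case $1<\beta\le2$.} Here $u\asymp e^{-\mu\jb x^\beta}$, and $\jb x^\beta$ has bounded second derivatives. Put $w(x)=\jb x^pe^{-\mu\jb x^\beta}$ and
$$\Gamma(x)=\max_{|y|\le NR}\ln\big(t\,w(y-x)\phi(y)\big).$$
Apply Lemma \ref{point} with $\zeta$ equal to the gradient of $-\mu\jb\cdot^\beta$ at $y-\gamma$. It gives $\ln(ta_\gamma)\ge\Gamma(\gamma)-C$. Hence $s_\gamma=\lfloor\Gamma(\gamma)\rfloor_+$, $\gamma\in[-3NR,3NR]^2$, is admissible.

On this square $\Gamma$ is semiconvex, $CR$-Lipschitz and $O(R^2)$. So in each row the second differences of $\lfloor\Gamma\rfloor$ are integers $\ge-C$ with sum $\le CR$. This leaves $e^{CR}$ possibilities for each row, and $e^{CR^2}$ in all.

Let $|x|\ge\sqrt R$ and $\ell(x)>0$, and write $z=z(x)$, $k=k(x)$, $\theta=\frac b{4\pi}e^{-b|z|^2/2}$. Let $\Omega$ be the union of the components of $\{\phi>\theta\}\cap B_{NR}$ that meet $B_{R/8}$. Since $\theta R^2\to0$, we have $\int_\Omega\phi\ge\frac12$. We claim that
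\begin{equation}\label{bm}
|\Omega+B_{|k|}|\ge\pi|x|^2 .
\end{equation}
If a component leaves $B_{NR-1}$, the left side is at least $NR|k|$. Since $|k|\ge c|x|$ and $|x|\le CR$ with constants independent of $N$, this suffices once $N$ is fixed large enough. Otherwise $\ln(\phi/\theta)$ vanishes on $\partial\Omega$ and satisfies $-\Delta\ln(\phi/\theta)=2b$ in $\Omega$. Write $|\Omega|=\pi r^2$. By Talenti's comparison theorem \cite{t}, the symmetric decreasing rearrangement of $\ln(\phi/\theta)$ is at most $\frac b2(r^2-|y|^2)$. Thus $\frac12\le\frac{2\pi}b\theta e^{br^2/2}$, that is, $r\ge|z|$. The Brunn--Minkowski inequality now gives \eqref{bm}.

On $\Omega+B_{|k|}\subset B_{2NR}$ we have $\Gamma\ge\ln(tw(k)\theta)\ge\ell(x)-C$. So the rearrangement of $\Gamma_+\one_{B_{2NR}}$ is at least $\ell_+-C$ outside $B_{\sqrt R}$. By monotonicity it is at least $\ell_+-CR$ inside. With \eqref{semi} we get $\sum s_\gamma\ge I-CR^2$.

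\medskip
{\em The case $\beta>2$ and the compact case.} Take $N=20$. If $\beta>2$, put $r(x)=|z(x)|$, and define $R$ by requiring $\Theta(x)=L$ when $r(x)=R$.

In the compact case put $R=\sqrt{2L/b}$ and $r(x)={\rm dist}(x,-K^*)$. If $r(x)>0$, write $x=y+r\theta$, where $y\in\partial(-K^*)$ and $\theta$ is an outer unit normal at $y$. Choose $k(x)\in K$, depending measurably on $\theta$ alone, that maximizes $-\theta\cdot k$. If $r(x)=0$, let $k(x)$ be a fixed point of $K$. Set $z(x)=x+k(x)$. For $r>0$ we have $z=r\theta+w$ with $w\perp\theta$ and $|w|\le C$, and $w=0$ except for countably many $\theta$. The local Steiner formula \cite[Section 4.2]{sch} reads
\begin{equation}\label{steiner}
\int_{r>0}F=\int_0^\infty\!\!\int_{S^1}F(y_\theta+r\theta)\,r\,d\theta\,dr+\int_0^\infty\!\!\int_{\partial(-K^*)}F(y+r\theta_y)\,dy\,dr ,
\end{equation}
where $y_\theta$ is the boundary point with normal $\theta$, and $\theta_y$ is the normal at $y$. Since $r^2=|x|^2-2h(-x)+O(1)$,
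\begin{equation}\label{ellc}
\ell(x)=L-\tfrac b2r^2+\ln L+2q\ln\jb x-(h-h_u)(-bx)+O(1).
\end{equation}

Put $d(z)=1+(R-|z|)_+$. From \eqref{ellc} and \eqref{hh}, or from $\nabla\Theta=bz$ if $\beta>2$, we obtain
\begin{equation}\label{ellb}
|\ell(x)|\le C_1R\,d(z(x))\ \text{ for }r(x)<R,\qquad I=\int_{0<r<R}\ell+O(R^2).
\end{equation}
In both cases $|z(x)-z(x')|\le|x-x'|+C$, and the preimage under $z(\cdot)$ of a unit disc has bounded area.

Let $y_0$ maximize $\phi$ on $R^{-3}\Z^2\cap B_{R/8}$, and put $m=1/\phi(y_0)$. By \eqref{norm}, $c\le m\le CR^2$ and $\phi\le2\phi(y_0)$ on $B_{R/8}$. We translate $y_0$ to the origin, so that $\gamma$ now runs over $\Z^2-y_0$, and we rescale $\psi$ so that $f(0)=1$. With $v=\ln|f|^2$ we have
\begin{equation}\label{norm2}
v\le CR^2\ \text{ on }B_{10R},\qquad\sum\omega_\gamma ta_\gamma\le CR^2m,\qquad m\le\int_{B_{R/4}}\min\{2,\phi\}.
\end{equation}
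By Jensen's formula, $f$ has $O(R^2)$ zeros $z_j$ in $B_{4R}$. Divide $f$ by their Blaschke product and apply Harnack's inequality. This shows that
\begin{equation}\label{fact}
v-\sum_j\ln|\cdot-z_j|^2\ \text{ has third derivatives }O(1/R)\text{ on }B_{2R}.
\end{equation}

Let $D=20+3\max_K|k|$, or $D=20$ if $\beta>2$. We measure the distance of $f$ from the constant $1$ by $G=R^2+G_1+G_2+G_3$, where
$$G_1=\int_{B_R}v,\quad G_2=\int_{B_R}(-v-C_1Rd)_+,\quad G_3=R\int_{S^1}v_+((R+D)\theta)\,d\theta .$$
The circular means of $v$ and $v_+$ are non-negative and non-decreasing. This, together with Jensen's formula and the inequality $r\ln(r/a)\ge r-a$, gives
\begin{equation}\label{nev}
\sum_j(R-|z_j|)_+^2\le G_1,\qquad R\int_{S^1}|v(r\theta)|\,d\theta\le2G_3\quad(r\le R+D).
\end{equation}

\begin{lemma}\label{fun}
Fix $\eps\in(0,1)$ and let $R$ be large.

a) $m\le C(G/R^2)^2$.

b) If $|\theta|=1$ and $|w|\le C$, then $\int_0^{R-\sqrt R}v(r\theta+w)\,dr\ge-C\eps G-CR^2/\eps$.

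c) Let $G\le R^2\lambda^2$. Then $f$ has at most $16\lambda^4$ zeros in $B_{R-R/(4\lambda)}$. At points of $B_{R-R/\lambda}$ at distance at least $\sqrt R$ from the zeros, $|f'/f|\le C\lambda^4$ and $|(f'/f)^{(n)}|\le R^{-2/3}$ for $1\le n\le q+1$.
\end{lemma}
\begin{proof}
a) In $B_{R/2}$, the function $v$ is bounded above by its Poisson integral. The latter is at most $CG_1/R^2$ at $0$. By \eqref{nev}, its gradient on $B_{R/4}$ is at most $CG/R^2$. Hence $v(z)\le C(1+|z|)G/R^2$ there. Insert this in the last bound of \eqref{norm2}.

b) Let $z=r\theta+w$, $d_0=R-|z|$ and $d_j=R-|z_j|$. Put $\delta=\eps^{-1}\sqrt{R/d_0}$, so that $1\le\delta\le d_0/4$. Apply the Poisson--Jensen formula in $B_\varrho$, and average over $\varrho\in[R-2\delta,R-\delta]$.

The Poisson kernel with respect to arc length is at most $C/d_0$. So the boundary term is at least $-3C_1R\delta-CG_2/(d_0\delta)$. Only zeros with $d_j\ge\delta$ occur, and each contributes at least $-\ln(1+4d_0d_j|z-z_j|^{-2})$. If $d_j\le d_0/2$, this logarithm is at most $16d_j/d_0\le16d_j^2/(d_0\delta)$. By \eqref{nev},
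$$v(z)\ge-\frac{CR^{3/2}}{\eps\sqrt{d_0}}-\frac{C\eps G}{\sqrt{Rd_0}}-\sum_{d_j\ge\sqrt R/4}\ln\Big(1+\frac{8d_j^2}{|z-z_j|^2}\Big).$$
Now integrate in $r$. The last sum contributes at most $C\sum_{d_j\ge\sqrt R/4}d_j\le CG/\sqrt R$.

c) The first claim follows from \eqref{nev}. In $B_\varrho$, $\varrho=R-R/(2\lambda)$, we have
$$\frac{f'}f(z)=\frac1{2\pi}\int_{S^1}\frac{\varrho\theta\,v(\varrho\theta)}{(\varrho\theta-z)^2}\,d\theta+\sum_{|z_j|<\varrho}\Big(\frac1{z-z_j}-\frac1{z-\varrho^2/\bar z_j}\Big).$$
By \eqref{nev}, the $n$-th derivative is $O(\lambda^4(\lambda/R)^n+\lambda^4R^{-(n+1)/2})$ at the points in question.
\end{proof}

We next bound the $a_\gamma$ from below in two ways. The first bound holds everywhere, but loses $C\lambda$ per site. Put ${\cal M}(x)=\sum_\gamma S(\gamma-x)\ln(ta_\gamma)$.

\begin{lemma}\label{crude}
Fix $\eps\in(0,1)$ and let $R$ be large. On $\{0<r<R\}$,
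$${\cal M}(x)\ge\ell(x)+v(z(x))-C\lambda-{\cal R}(x),$$
where ${\cal R}\ge0$ and $\int_{0<r<R}{\cal R}\le C\eps G+C_\eps R^2$. Moreover,
$$\int_{R<r<R+D+1}{\cal M}_+\ge G_3-CR^2 .$$
\end{lemma}
\begin{proof}
For $|z|\le R+D+1$ put
$$e(z)=1+\sum_j\jb{z-z_j}^{-3},\qquad v_z=v-\sum_{|z_j-z|\le10}\ln|\cdot-z_j|^2 .$$
The function $v_z$ is harmonic in $B(z,10)$, and $v_z(z)\ge v(z)-Ce(z)$. On $B(z,5)$ we have $|\nabla^3v_z|\le Ce(z)$ by \eqref{fact}, and $|\nabla v_z|\le Ce(z)+C\int_{B(z,10)}|v|$.

Let $[\,\cdot\,]_{y,\varrho}$ denote the mean over $\partial B(y,\varrho)$. Then $[\ln|\cdot-z_j|\,]_{y,\varrho}\ge\ln\varrho$. So for $|x+k-z|\le1$ and $\varrho\le1$, formula \eqref{spl} gives
\begin{equation}\label{mean}
\sum_\gamma S(\gamma-x)[\ln\phi]_{\gamma+k,\varrho}\ge v_z(x+k)-\tfrac b2|x+k|^2-Ce(z)\ln\frac2\varrho .
\end{equation}

Let $0<r(x)<R$, $z=z(x)$ and $\sigma=\eps d(z)^{-2}$.

In the compact case, choose $k\in B(k(x),\sigma)$ and $\varrho\asymp\sigma^{n_0}$ with $u\ge\varrho$ on $B(k,2\varrho)$. Lemma \ref{point} gives $a_\gamma\ge c\varrho^C\phi(y)$ for all $y\in\partial B(\gamma+k,\varrho)$. We apply \eqref{mean}, and then move $x+k$ to $z$ by means of the gradient bound.

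If $\beta>2$, take $k=k(x)$ and $\varrho=\sigma$. Lemma \ref{point} with radius $1/R$ gives $a_\gamma\ge R^{-C}e^{-\mu|y-\gamma|^\beta}\phi(y)$ on the same circle. The mean of $\mu|y-\gamma|^\beta$ over that circle is at most $\mu|k|^\beta+CR\sigma$.

In both cases we obtain the stated inequality with
$${\cal R}=C\sigma\Big(R+\int_{B(z,10)}|v|\Big)+C\ln\frac2\sigma\,\sum_j\jb{z-z_j}^{-3}.$$
By \eqref{nev}, the integral of the first term is at most $C\eps G$. Since $d(z)\le d(z_j)(1+|z-z_j|)$, the zero $z_j$ contributes at most
$$C\ln(2d(z_j)/\eps)\le\eps(R-|z_j|)_+^2+C_\eps$$
to the integral of the second. Summing over the $O(R^2)$ zeros bounds $\int{\cal R}$ as claimed.

For the last claim, let $R+D<|z|<R+D+1$. In the compact case take $x=z-k_0$, where $k_0$ is the centre of a fixed disc on which $u\ge c$. If $\beta>2$, take $x$ with $z(x)=z$. The same argument with $\varrho$ constant gives ${\cal M}(x)\ge v(z)-CR-Ce(z)$. Take positive parts and integrate, using $dx\ge dz$.
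\end{proof}

The second bound loses only $O(1)$ per site, but holds on a smaller set. Tile the plane by squares of side $R^{1/3}$. If $G>R^2\lambda^2$, call all of them {\em bad}. Otherwise, call the square with centre $x_c$ {\em good} if the following hold, and bad if not:
\begin{itemize}
\item $2\sqrt R\le|z(x_c)|\le R-2R/\lambda$, and $z(x_c)$ is at distance at least $2\sqrt R$ from the zeros;
\item in the compact case, the points of $K$ that maximize $\xi\cdot k$ for some $\xi$ within angle $R^{-1/8}$ of $-x_c$ form a set of diameter at most $\lambda^{-4}$.
\end{itemize}
Since $\partial K^*$ has finite length, the directions violating the second condition are covered by $O(\lambda^4)$ arcs of length $CR^{-1/8}$. Let ${\cal D}=\{r\le R+D+4\}$, and let ${\cal B}$ be the total area of the bad squares meeting ${\cal D}$. By Lemma \ref{fun} c),
\begin{equation}\label{bad}
{\cal B}\le CR^2/\lambda\ \text{ if }G\le R^2\lambda^2,\qquad{\cal B}\le CR^2\ \text{ always}.
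\end{equation}

\begin{lemma}\label{fine}
If $x$ lies in a good square and $|\gamma-x|\le3$, then
\begin{gather*}
\ln(ta_\gamma)\ge\ell(\gamma)+v(z(\gamma))-C,\\
v(z(\gamma))=v(z(x))+\nabla v(z(x))\cdot(\gamma-x)+O(1).
\end{gather*}
\end{lemma}
\begin{proof}
Lemma \ref{fun} c) applies on $B(z(x_c),2R^{1/3})$. On this disc $|\nabla v|\le C\lambda^4$, the function $v$ is within $O(1)$ of an affine function, and $|\psi(y)|^2\asymp|y|^{2q}\phi(y)$. In both cases $|k(\gamma)-k(x)|\le\lambda^{-4}$, which gives the second claim.

If $\beta>2$, restrict the integral defining $a_\gamma$ to $B(z(\gamma),\varrho_\gamma)$. The first claim then follows from the subharmonicity of $|f|^2$ and the proof of Lemma \ref{lU}.

In the compact case put $\xi=-b\gamma$ and $\eta=\nabla v(\gamma)$. Then
$$\ln(ta_\gamma)=\ell(\gamma)+v(\gamma)+h_u(\xi+\eta)-h_u(\xi)+O(1).$$
Let $k'\in K$ maximize $(\xi-\lambda\eta)\cdot k$. By the convexity of $h_u$ and \eqref{hh},
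$$h_u(\xi+\eta)-h_u(\xi)\ge\frac{h_u(\xi)-h_u(\xi-\lambda\eta)}\lambda\ge\frac{h(\xi)-h(\xi-\lambda\eta)}\lambda-C\ge\eta\cdot k'-C .$$
The square is good, so $|k'-k(\gamma)|\le\lambda^{-4}$. Hence $v(\gamma)+\eta\cdot k'=v(z(\gamma))+O(1)$.
\end{proof}

We now define the admissible vector. For each good square, choose an affine function $v_*$ with coefficients in $R^{-2}\Z$ such that $|v-v_*|\le C$ on $B(z(x_c),2R^{1/3})$. If $\gamma$ lies in this square, at distance at least $3$ from its boundary, set
$$s'_\gamma=\ell(\gamma)+v_*(z(\gamma))-C,$$
with $C$ so large that $s'_\gamma\le\ln(ta_\gamma)$. For the other $\gamma\in{\cal D}$ set $s'_\gamma=\lfloor\ln(ta_\gamma)\rfloor$. By \eqref{norm2}, the vector $s_\gamma=(s'_\gamma-\lceil\ln m\rceil)_+$ is admissible.

Let ${\cal M}'(x)=\sum S(\gamma-x)s'_\gamma$. On bad squares ${\cal M}'\ge{\cal M}-1$. On good squares ${\cal M}'\ge\ell+v\circ z-C$, by Lemma \ref{fine} and \eqref{semi}. Hence Lemma \ref{crude} gives
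\begin{align*}
\sum(s'_\gamma)_+&\ge\int_{r<R+D+1}{\cal M}'_+\\
&\ge\int_{0<r<R}(\ell+v\circ z)_++G_3-C\lambda{\cal B}-C\eps G-C_\eps R^2 .
\end{align*}
We claim that
\begin{equation}\label{key}
\int_{0<r<R}(\ell+v\circ z)_+\ge I+G_1+G_2-C\eps G-C_\eps R^2 .
\end{equation}
By \eqref{ellb}, $(\ell+v)_+\ge\ell+v+(-v-C_1Rd)_+$. If $\beta>2$, the image of $dx$ under $z(\cdot)$ has a radial density $\ge1$. The circular means of $v$ are non-negative, so \eqref{key} follows. In the compact case we use the same pointwise inequality in the first term of \eqref{steiner}, where $z=r\theta$. In the second term we use
$$\int_0^R(\ell+v)_+\,dr\ge\int_0^R\ell\,dr-CR^2+\int_0^{R-\sqrt R}v\,dr$$
and Lemma \ref{fun} b). This proves \eqref{key}.

By Lemma \ref{fun} a), passing from $(s'_\gamma)_+$ to $s_\gamma$ reduces the sum by at most $CR^2\ln(CG/R^2)\le\eps G+C_\eps R^2$. Fixing $\eps$ small, we conclude that
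\begin{equation}\label{sum}
\sum s_\gamma\ge I+\tfrac12G-CR^2-C\lambda{\cal B}.
\end{equation}

It remains to count the vectors $s$. The point $y_0$, the integer $\lceil\ln m\rceil$, the good squares and the functions $v_*$ can be chosen in $\exp(CR^{4/3}\lambda)$ ways. There are $O({\cal B}+R^{5/3})$ remaining entries, each an integer in $[0,CR^2]$.

If $G\le R^2\lambda^2$, then by \eqref{bad} and \eqref{sum} we get $e^{CR^2}$ vectors, each with $\sum s_\gamma\ge I-CR^2$. If $G>R^2\lambda^2$, we get $e^{CR^2\lambda}$ vectors, each with $\sum s_\gamma\ge I+\frac14R^2\lambda^2$. In both cases \eqref{cher} bounds the total probability by $e^{-\kappa I+CR^2}$. Together with Lemma \ref{loc} b), this proves Theorem \ref{upper}.

\section{Proof of Theorem \ref{main1}: lower bounds of the IDS}

\begin{theorem}\label{lower}
For small $E$ we have $\ln\rho_q(E)\ge-\kappa I-CR^2$.
\end{theorem}
\begin{proof}
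Let $x\in\Lambda_1$. If $C$ is large, the sites $|\gamma|>CR$ contribute at most $1$ to $tX(x)$. For the other sites we require $\omega_\gamma tU(x-\gamma)\le1$. Then $X(x)\le CR^2/t\le CE$. By ${\bf H}_2$, Lemma \ref{lU} and \eqref{semi}, this event has probability at least
$$\exp\Big(-CR^2-\kappa\sum_{|\gamma|\le CR}\ell_+(\gamma-x)\Big)\ge e^{-\kappa I-CR^2}.$$
Apply Lemma \ref{loc} a) and rescale $E$.
\end{proof}

Theorems \ref{red}, \ref{upper} and \ref{lower} give $\ln\nu=-\kappa I+O(R^2)$, so it remains to compute $I$. Since $\int_{B_{CR}}|\ln(\jb x/R)|\,dx=O(R^2)$, we may replace $\ln\jb x$ by $\beta_0^{-1}\ln L$ in $\ell$. This gives \eqref{res1}.

In the compact case we integrate \eqref{ellc} over $\{0<r<R\}$. By \eqref{steiner}, the first two terms give
$$\int_0^R\Big(L-\frac b2r^2\Big)(2\pi r+{\cal P})\,dr=\frac\pi bL^2+\frac23\sqrt{\frac2b}\,{\cal P}L^{3/2}.$$
The other terms are $O(\lambda)$. For them we may replace the domain by $B_R$, and they give ${\cal T}(L)+O(L)$. This proves \eqref{res2} and completes the proof of Theorem \ref{main1}.

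\medskip
We finally verify Remark i) after that theorem. If $\partial K$ has positive curvature, the cap of depth $s$ has width $\asymp\sqrt s$. Hence $e^{h_u-h}\asymp|\xi|^{-\alpha-3/2}$ for large $\xi$. For a polygon,
$$c|\xi|^{-\alpha-2}\le e^{h_u-h}\le C(\varphi|\xi|)^{-\alpha-2},$$
where $\varphi$ is the angle between $\xi$ and the nearest edge normal. Since $\ln\varphi$ is integrable on the circle, \eqref{third} follows.

If $u$ is lower semicontinuous with compact support, then $c\one_{K'}\le u\le C\one_{K^*}$. Here $K'$ can be chosen as a finite union of discs whose convex hull has perimeter arbitrarily close to ${\cal P}$. The two-term formula follows, since $\rho_q$ is monotone in $u$ and Theorems \ref{upper} and \ref{lower} do not use ${\bf H}_3$.

\section{Proof of Theorem \ref{main2}}

Let $R$ be as in Theorem \ref{main2}. Put $\lambda=\ln R$ and $t=R^\varkappa/\mu$, so that $tE=2{\cal A}R^2/\varkappa$. We will show that the spectrum below $2bq+E$ comes from isolated parabolic wells, and we will count these wells. Fix $\eps\in(0,\frac12)$; the terms $o(1)$ refer to $E\downarrow0$ with $\eps$ fixed.

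Give $\xi=e^s\omega_0$ the tilted law, with density $e^{\Phi(s)-\xi}$. By ${\bf H}_2$, $\Phi(s)-\kappa s$ has a finite limit as $s\to\infty$. The tilted expectation of $e^{c\xi}$, $c<1$, equals $e^{\Phi(s)-\Phi(s+\ln(1-c))}$. It is therefore bounded in $s$ and tends to $(1-c)^{-\kappa}$. So $\xi$ converges, with all its moments, to the Gamma law of parameter $\kappa$.

The mean of $\xi$ is $\Phi'$ and its variance is $\Phi'-\Phi''$. For $n\ge1$ we have $|\Phi^{(n)}(s)|\le C_n\min\{1,e^s\}$. As $s\to\infty$, $\Phi'\to\kappa$ and the higher derivatives tend to $0$. For independent tilted variables with parameters $s_\gamma$, and $|c_\gamma|\le\frac12$,
\begin{equation}\label{mgf}
\ln\Ex\exp\sum c_\gamma(\xi_\gamma-\Ex\xi_\gamma)\le C\sum c_\gamma^2\min\{1,e^{s_\gamma}\}.
\end{equation}

\begin{lemma}\label{lF}
Let $F(x)=-\ln\Ex e^{-tX(x)}$. There is a continuous periodic function $F_0$ such that, uniformly in $x$,
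$$F(x)={\cal A}R^2+\vartheta\lambda+F_0(x)+o(1),\qquad-\ln\Ex e^{-tV(x)}={\cal A}R^2+O(\lambda).$$
\end{lemma}
\begin{proof}
We have $F(x)=\sum_\gamma\Phi(\ln tU(x-\gamma))$ and $|\nabla^n\ln U|\le C_n\jb y^{-n}$. Poisson summation gives
$$F-\int\Phi(\ln tU)={\cal G}*\Delta^2\Phi(\ln tU),\qquad{\cal G}(x)=\sum_{n\in\Z^2\setminus\{0\}}\frac{e^{2\pi in\cdot x}}{|2\pi n|^4}.$$
By dominated convergence, the right side tends uniformly to $\kappa\,{\cal G}*\Delta^2\ln U$.

Put $m_2=\int|y|^2g=2(q+1)/b$. By Taylor's formula,
$$\ln tU(y)=\varkappa\ln\frac R{|y|}+\frac{m_2\varkappa^2}{4|y|^2}+O(|y|^{-4}),\qquad|y|\ge1.$$
Dominated convergence now shows that
$$\int\Phi(\ln tU)-{\cal A}R^2-\frac{m_2\varkappa^2}4\int_{|y|>1}\Phi'\Big(\varkappa\ln\frac R{|y|}\Big)\frac{dy}{|y|^2}$$
has a finite limit. The last integral equals $\frac{2\pi}\varkappa\Phi(\varkappa\lambda)=2\pi\kappa\lambda+{\rm const}+o(1)$. This proves the first formula. The second follows from $|\ln u-\ln U|\le C\jb y^{-2}$.
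\end{proof}

Let $l=\lambda^{20}$. Take a smooth radial $\chi$ with $0\le\chi\le1$, equal to $0$ on $B_1$ and to $1$ outside $B_2$. Split $u$ into the far part $u_f=\chi(\cdot/l)u$ and the near part $u_n=u-u_f$, and write $V=V_f+V_n$ accordingly. Put
$$Y(x)=t(X(x)-E),\qquad\zeta(x)=t\nabla V_f(x),\qquad\varsigma^2=\frac2\varkappa\Big(1-\frac2\varkappa\Big){\cal A},$$
$$J=\frac12\int\Phi'(\ln tu)\frac{\Delta u_f}u\sim\pi\kappa\varkappa^2\lambda,\qquad\Upsilon(x)=\frac{e^{tE-F(x)}}{\sqrt{2\pi}\,\varsigma R}.$$
Let $\Ex_x$ be the expectation with respect to $e^{F(x)-tX(x)}d\pro$. Under it, the variables $\xi_\gamma=t\omega_\gamma U(x-\gamma)$ are independent and tilted.

\begin{lemma}\label{llt}
Uniformly in $x$, and in real functions $Z$ of $(\omega_\gamma)_{|\gamma-x|\le3l}$,
\begin{align*}
\pro\big(Y(x)\le Z,\ |\zeta(x)|\le\eps\sqrt J\big)&\le\big(\tfrac12\eps^2+o(1)\big)\Upsilon(x)\,\Ex_xe^Z,\\
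\pro\big(Y(x)\le-\eps,\ |\zeta(x)|\le\eps\sqrt J\big)&=\big(e^{-\eps}(1-e^{-\eps^2/2})+o(1)\big)\Upsilon(x).
\end{align*}
\end{lemma}
\begin{proof}
We compare sums with integrals by the midpoint rule, whose error is controlled by second derivatives. This gives $\Ex_xY=O(\lambda)$ and, since $\nabla u_f$ is odd, $\Ex_x\zeta=O(1/l)$. Similarly, the covariance matrix of $(Y/\varsigma R,\zeta/\sqrt J)$ tends to the identity.

Let $Y',\zeta'$ be the centred contributions of the sites $|\gamma-x|>3l$. Let $\Xi(s,\theta)$ be the characteristic function of $(Y',\zeta'/\sqrt J)$. By Lyapunov's theorem, $\Xi(s/\varsigma R,\theta)\to e^{-(s^2+|\theta|^2)/2}$.

On any compact set we also have $|\Xi(s,\theta)|\le Ce^{-cR^2s^2}$. Indeed, for small $c_0$, the $\xi_\gamma$ with $c_0R<|\gamma-x|<2c_0R$ are as close to the Gamma law as we wish, moments included. So each of them contributes a factor of modulus at most $e^{-c(s+O(1/R))^2}$.

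Fourier inversion now gives, uniformly in $a\in\R$ and $a'\in\R^2$,
$$\sqrt{2\pi}\,\varsigma R\;\Ex_x\varphi\Big(Y'-a,\frac{\zeta'}{\sqrt J}-a'\Big)=e^{-a^2/(2\varsigma^2R^2)}\int\varphi(y,z)\frac{e^{-|z+a'|^2/2}}{2\pi}\,dy\,dz+o(1)$$
for integrable $\varphi$ with compactly supported Fourier transform. As in \cite{st}, approximation from above and below extends this to $\varphi=e^y\one_{y\le0}\one_{|z|\le\eps}$.

Finally, $d\pro$ equals $e^{tE-F(x)}e^Y$ times the tilted measure. Conditioning on the sites $|\gamma-x|\le3l$ gives the first claim. It gives the second as well, because $(Y-Y')/R$ and $(\zeta-\zeta')/\sqrt J$ tend to $0$ in probability.
\end{proof}

Let ${\cal O}=\{x:t(V(x)-E)<\lambda^6\}$. Call $x_0\in{\cal O}$ {\em regular} if
\begin{itemize}
\item[(a)] ${\cal O}\cap B(x_0,\lambda^4)\subset B(x_0,\lambda^3)$;
\item[(b)] $-\lambda^2\le t(V-E)\le R$ on $B(x_0,\lambda^4)$;
\item[(c)] $|\zeta(x_0)|\le\lambda^4$, and $\|\nabla\zeta-J\,{\rm Id}\|\le\lambda^{-9}$ on $B(x_0,\lambda^4)$.
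\end{itemize}
Call a quantity {\em negligible} if it is $O(e^{tE-{\cal A}R^2-c\lambda^2})$. This property is preserved under multiplication by powers of $R$.

\begin{lemma}\label{reg}
The probability that $\Lambda_1$ contains an irregular point of ${\cal O}$ is negligible.
\end{lemma}
\begin{proof}
We have $|\nabla V|\le CV$. So moving a point of ${\cal O}$ to the grid $R^{-2}\Z^2$ changes $tV$ by $O(1)$. It therefore suffices to treat fixed points, with some room to spare in (a) -- (c).

The lower bound in (b) follows from Chebyshev's inequality and Lemma \ref{lF}.

For (a), let $\lambda^3/2\le|x-x'|\le2\lambda^4$. The function $s\mapsto\Phi(\ln s)$ is concave, with second derivative at most $-cs^{-2}$ for large $s$. Consider the sites with $R^{1/3}<|\gamma-x|<R^{1/2}$ and $\gamma-x$ within angle $\pi/4$ of $x'-x$. For them, $|u(x'-\gamma)/u(x-\gamma)-1|\asymp|x-x'|/|\gamma-x|$. Hence
$$-\ln\Ex e^{-t(V(x)+V(x'))/2}\ge{\cal A}R^2-C\lambda+c\lambda|x-x'|^2\ge{\cal A}R^2+c'\lambda^7 .$$
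So the probability that $t(V-E)\le2\lambda^6$ at both points is negligible.

For the remaining conditions we tilt by $e^{-tV(x)}$; in this paragraph $\xi_\gamma=t\omega_\gamma u(x-\gamma)$. It suffices to show that they fail with tilted probability $O(e^{-c\lambda^7})$. By the midpoint rule and radial symmetry, the means of $\zeta(x)$ and $\nabla\zeta(x)-J\,{\rm Id}$ are $O(1/l)$. The coefficients of $\xi_\gamma$ in these sums vanish for $|\gamma-x|<l$, and are $O(|\gamma-x|^{-1})$ and $O(|\gamma-x|^{-2})$ respectively. By \eqref{mgf}, outside an event of the required probability,
$$|\zeta(x)|\le\tfrac12\lambda^4,\qquad\|\nabla\zeta(x)-J\,{\rm Id}\|\le\tfrac12\lambda^{-9},$$
$$\sum_{|\gamma-x|>l/2}\frac{\xi_\gamma}{|\gamma-x|^3}\le\lambda^{-14},\qquad\sum_{|\gamma-x|\le3l}\xi_\gamma\le\sqrt R .$$
The third bound gives $|\nabla^2\zeta|\le C\lambda^{-14}$ on $B(x,2\lambda^4)$, and hence (c). The fourth gives $tV_n\le C\lambda^{4\varkappa}\sqrt R$ there. Together with (c), this yields the upper bound in (b).
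\end{proof}

The sets ${\cal O}\cap B(x_0,\lambda^4)$ with $x_0$ regular will be called {\em wells} and denoted by ${\cal O}_i$. Distinct wells are at distance at least $\lambda^4-2\lambda^3$. Put
$$S_i=\{x:{\rm dist}(x,{\cal O}_i)\le\lambda^4/4,\ |\zeta(x)|\le\eps\sqrt J\}.$$
These sets are disjoint. By (c), $S_i$ lies within $C\lambda^3$ of ${\cal O}_i$, and
\begin{equation}\label{area}
|S_i|=(1+o(1))\,\pi\eps^2/J .
\end{equation}
Set $W=(\lambda^6-t(V-E))_+$ and $W_i=W\one_{{\cal O}_i}$.

The next lemma bounds the energy that can be gained in a well by deforming the coherent state. Given $x$, let $p_\gamma=(\nabla u_n/U)(x-\gamma)$ if $|x-\gamma|>2r_0$, and $p_\gamma=0$ otherwise. For $\lambda^{-1}\le\delta\le C\lambda^3$ and $w\in\R^2$ with $|w|\le\delta$, put $\eta=\delta^{1/2}+\delta^2$ and
$$Z(w,\delta)=\sum_{|\gamma-x|\le3l}\xi_\gamma\Big(1-e^{p_\gamma\cdot w-C_2\eta\jb{\gamma-x}^{-2}}\Big)-\frac{J\delta^2}4 ,$$
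where $C_2$ is a large constant. Let $Z_1$ and $Z_2$ be the suprema of $Z$ over $\delta\le\lambda^{-1/3}$ and over $\delta>\lambda^{-1/3}$, respectively.

\begin{lemma}\label{well}
a) Let $x\in S_i$, and let $\psi\in\Ran P$ be a unit vector with $\langle W_i\psi,\psi\rangle\ge\lambda^6-o(1)$. Then $Y(x)\le\max\{Z_1,Z_2\}+\eps$. If $\psi\perp\psi_x$, then $Y(x)\le Z_2+\eps$.

b) $\Ex_xe^{Z_1}\le1+o(1)$ and $\Ex_xe^{Z_2}\le e^{-c\lambda^{1/3}}$.
\end{lemma}
\begin{proof}
Translate $x$ to the origin.

a) Since $W_i\le\lambda^6+\lambda^2$, the mass of $|\psi|^2$ outside ${\cal O}_i$ is at most $2\lambda^{-4}$. Let $\mathfrak m$ be the probability density proportional to $|\psi|^2\one_{{\cal O}_i}$. Then $\int t(V-E)\mathfrak m\le o(1)$.

Radial potentials are diagonal in the angular-momentum basis $e_0=\psi_0,e_1,\dots$ of $\Ran P$. Moreover $\int|y|^2|e_j|^2=m_2+2j/b$, and $e_j\to0$ locally uniformly as $j\to\infty$. For large $\lambda$ it follows that
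$$\int\min\{|y|^2,\lambda^2\}|\psi|^2\ge m_2+b^{-1}\big(1-|\langle\psi,\psi_0\rangle|^2\big)-\lambda^{-2}.$$
The same holds about any centre $a$. Therefore
\begin{equation}\label{unc}
\int|y-a|^2\mathfrak m\ge m_2+b^{-1}\big(1-|\langle\psi,\psi_a\rangle|^2\big)-3\lambda^{-2}.
\end{equation}
Put $w=\int y\,\mathfrak m$ and $\delta^2=\int|y|^2\mathfrak m-m_2+4\lambda^{-2}$. Then $\lambda^{-1}\le\delta\le C\lambda^3$. Taking $a=w$ in \eqref{unc} gives $|w|\le\delta$. Taking $a=0$ gives $\|\mathfrak m-g\|_1\le C\delta$, and also $\delta\ge c$ if $\psi\perp\psi_0$. So it suffices to prove that $Y(0)\le Z(w,\delta)+\eps$.

For the far part, (c) and $|\zeta(0)|\le\eps\sqrt J$ give
$$t\int V_f(\mathfrak m-g)=\zeta(0)\cdot w+\tfrac12J\delta^2+o(1)\ge\tfrac14J\delta^2-\eps^2-o(1).$$
For the near part put $r_\gamma=1+\int u_n(y-\gamma)(\mathfrak m-g)\,dy/U(-\gamma)$. The sites $|\gamma|>3l$ contribute $O(te^{-cl^2})$ to $t\int V_n(\mathfrak m-g)$. Hence
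$$Y(0)\le\sum_{|\gamma|\le3l}\xi_\gamma(1-r_\gamma)-\tfrac14J\delta^2+\eps ,$$
and it remains to show that
\begin{equation}\label{rg}
r_\gamma\ge\exp\big(p_\gamma\cdot w-C_2\eta\jb\gamma^{-2}\big).
\end{equation}

Write $u_n(y-\gamma)-u_n(-\gamma)=U(-\gamma)\big(p_\gamma\cdot y+\jb\gamma^{-2}T_\gamma(y)\big)$. Then $-C\jb y^2\le T_\gamma\le C\jb y^{\varkappa+2}$. This follows from Taylor's formula when $\gamma$ is large and $|y|\le|\gamma|/2$, and from $0\le u_n\le C$ otherwise. By the Cauchy--Schwarz inequality, $\int\jb y^{\varkappa+2}(g-\mathfrak m)_+\le C\delta^{1/2}$. Consequently $\int\jb y^2(\mathfrak m-g)_+\le C\delta^{1/2}+\delta^2$. Thus
$$r_\gamma\ge1+p_\gamma\cdot w-C\eta\jb\gamma^{-2}.$$
Since $|p_\gamma\cdot w|^2\le C\eta\jb\gamma^{-2}$, this gives \eqref{rg} when $\eta\jb\gamma^{-2}$ is below a small constant.

Otherwise $|\gamma|\le C\lambda^3$, so that $r_\gamma\ge\int u(y-\gamma)\mathfrak m\,dy/U(-\gamma)$. Half of the mass of $\mathfrak m$ lies in $B_{C(1+\delta)}$. Hence $r_\gamma\ge c(1+\delta/\jb\gamma)^{-\varkappa}$, which again gives \eqref{rg}.

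b) Up to an error $O(\jb\gamma^{-2})$, the vector $p_\gamma\Ex_x\xi_\gamma$ is an odd function of $\gamma$ with gradient $O(\jb\gamma^{-2})$. Therefore
\begin{equation}\label{sums}
\Big|\sum p_\gamma\Ex_x\xi_\gamma\Big|+\sum|p_\gamma|^2+\sum_{|\gamma|\le3l}\jb\gamma^{-2}\le C\ln\lambda .
\end{equation}
From $1-e^s\le-s$ we get $Z_1\le C\lambda^{-1/6}Z'$, where
$$Z'=\Big|\sum\xi_\gamma p_\gamma\Big|+\sum_{|\gamma|\le3l}\xi_\gamma\jb\gamma^{-2}.$$
By \eqref{mgf} and \eqref{sums}, $\Ex_xe^{cZ'}\le\lambda^C$. Jensen's inequality gives the first claim.

For fixed $(w,\delta)$, with $s_\gamma=\ln tU(-\gamma)$,
\begin{align*}
\ln\Ex_xe^{Z(w,\delta)}&=\sum_{|\gamma|\le3l}\Big(\Phi(s_\gamma)-\Phi\big(s_\gamma+p_\gamma\cdot w-C_2\eta\jb\gamma^{-2}\big)\Big)-\frac{J\delta^2}4\\
&\le C\eta\ln\lambda-\frac{J\delta^2}4 .
\end{align*}
Here we used \eqref{sums} and the boundedness of $\Phi'$ and $\Phi''$. For $\delta\ge\frac12\lambda^{-1/3}$, the right side is at most $-c\lambda^{1/3}$. Round $\delta$ down to a power of $2$, and $w$ to the grid $l^{-2}\Z^2$. After an increase of $C_2$, this can only increase $Z$. There are $O(\lambda^C)$ rounded pairs, and summing over them gives the second claim.
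\end{proof}

{\em The upper bound.} We have $H\ge H_0+E+(\lambda^6-W)/t$ and $W/t\le2E$. Apply \eqref{cs} with $\delta=\sqrt E$. The $Q$-block is perturbed by $O(\sqrt E)$ and contributes $qb/2\pi$. Hence $\nu(E)$ is at most the trace of the spectral projection of $PWP$ above $\lambda^6/(1+\sqrt E)=\lambda^6-o(1)$.

Let $W'=\sum W_i$. By Lemma \ref{reg}, $\tau(P(W-W')P)$ is negligible. By the Weyl and Chebyshev inequalities we may therefore replace $W$ by $W'$, lowering the threshold by $1/R$. Next, $PW'P$ and $\sqrt{W'}P\sqrt{W'}$ have the same counting function at positive energies. The kernel of $P$ has Gaussian decay, so the latter operator differs from $\bigoplus_i\sqrt{W_i}P\sqrt{W_i}$ by $o(1)$ in norm.

Let $n_i$ be the number of eigenvalues of $PW_iP$ above the resulting threshold $\lambda^6-o(1)$. Up to a negligible term, $\nu(E)$ is at most the expected sum of the $n_i$ per unit area. Computing ${\rm Tr}\,PW_iP$ gives $n_i\le C\lambda^6$. If $n_i\ge2$, the vector $\psi$ in Lemma \ref{well} can be chosen orthogonal to $\psi_x$. Thus, for every $x\in S_i$,
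$$n_i\le\one_{\{Y(x)\le Z_1+\eps\}}+C\lambda^6\one_{\{Y(x)\le Z_2+\eps\}}.$$
Integrate over $S_i$, and use stationarity, \eqref{area}, Lemma \ref{llt} and Lemma \ref{well} b). We obtain
\begin{equation}\label{up2}
\nu(E)\le(e^\eps+o(1))\frac J{2\pi}\int_{\Lambda_1}\Upsilon .
\end{equation}

{\em The lower bound.} Suppose that $Y(x)\le-\eps$ and $|\zeta(x)|\le\eps\sqrt J$. Then $B(x,\lambda)$ meets ${\cal O}$, since otherwise $tX(x)\ge(tE+\lambda^6)(1-e^{-c\lambda^2})>tE$. So, outside a negligible event, $x$ belongs to some $S_i$. In each $S_i$ that contains such points, let $x_i$ be the lexicographically first one. By \eqref{area} and Lemma \ref{llt}, the points $x_i$ have density at least
\begin{equation}\label{low2}
\Big(e^{-\eps}\,\frac{1-e^{-\eps^2/2}}{\eps^2/2}+o(1)\Big)\frac J{2\pi}\int_{\Lambda_1}\Upsilon .
\end{equation}

These points are at least $\lambda^4/2$ apart. So the matrices of $1$, $V-E$ and $(V-E)^2$ in the system $(\psi_{x_i})$ are diagonal up to $O(e^{-c\lambda^8})$ in norm. The projection onto the closed span ${\cal L}$ of this system therefore has trace at least \eqref{low2}. By the choice of the $x_i$ and by (b), every $\psi\in{\cal L}$ satisfies
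$$\langle(V-E)\psi,\psi\rangle\le-\frac\eps{2t}\|\psi\|^2,\qquad\|(V-E)\psi\|\le\frac{2R}t\|\psi\|.$$
Let $\psi'$ belong to the sum of the eigenspaces of $H_0$ below $2bq$. The form of $H-2bq-E$ at $\psi+\psi'$ is at most
$$-\frac\eps{2t}\|\psi\|^2+\frac{4R}t\|\psi\|\|\psi'\|-(2b-M)\|\psi'\|^2 .$$
Since $R^2/t\to0$, this form is negative definite. By the minimax principle, \eqref{low2} is a lower bound for $\nu(E)$.

Letting $\eps\downarrow0$ in \eqref{up2} and \eqref{low2}, we find $\nu(E)\sim\frac J{2\pi}\int_{\Lambda_1}\Upsilon$. By Lemma \ref{lF}, this is Theorem \ref{main2} with
\begin{equation}\label{cstar}
C_*=\frac{\kappa\varkappa^2}{2\sqrt{2\pi}\,\varsigma}\int_{\Lambda_1}e^{-F_0(x)}\,dx .
\end{equation}

\begin{thebibliography}{99}
\bibitem{bgks} J.-M. Bouclet, F. Germinet, A. Klein, J. Schenker, {\em Linear response theory for magnetic Schr\"odinger operators in disordered media}, J. Funct. Anal. {\bf 226} (2005), 301--372.
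\bibitem{bhkl} K. Broderix, D. Hundertmark, W. Kirsch, H. Leschke, {\em The fate of Lifshits tails in magnetic fields}, J. Stat. Phys. {\bf 80} (1995), 1--22.
\bibitem{e1} L. Erd\H os, {\em Lifschitz tail in a magnetic field: the nonclassical regime}, Probab. Theory Related Fields {\bf 112} (1998), 321--371.
\bibitem{e2} L. Erd\H os, {\em Lifschitz tail in a magnetic field: coexistence of classical and quantum behavior in the borderline case}, Probab. Theory Related Fields {\bf 121} (2001), 219--236.
\bibitem{f} R. Fukushima, {\em Second order asymptotics for Brownian motion in a heavy tailed Poissonian potential}, arXiv:1010.3875.
\bibitem{hlw} T. Hupfer, H. Leschke, S. Warzel, {\em The multiformity of Lifshits tails caused by random Landau Hamiltonians with repulsive impurity potentials of different decay at infinity}, arXiv:math-ph/9910034.
\bibitem{k} F. Klopp, {\em Lifshitz tails for alloy type models in a constant magnetic field}, J. Phys. A {\bf 43} (2010); arXiv:1005.0832.
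\bibitem{kr} F. Klopp, G. Raikov, {\em Lifshitz tails in constant magnetic fields}, Comm. Math. Phys. {\bf 267} (2006), 669--701.
\bibitem{nt} F. Nicola, P. Tilli, {\em The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. {\bf 230} (2022), 1--30.
\bibitem{sch} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{st} C. Stone, {\em A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. {\bf 36} (1965), 546--551.
\bibitem{t} G. Talenti, {\em Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 3} (1976), 697--718.
\end{thebibliography}
\end{document}
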